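# The Face Areas of a Hyperbolic Tetrahedron: a Sharp Existence Criterion from Holonomy Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quadruples of numbers are the face areas of a compact tetrahedron in hyperbolic three-space, a problem left open by Abrosimov, Makai, Mednykh, Nikonorov and Rote. The answer is a single explicit inequality. It is not linear, and it is stronger than the Euclidean condition even for arbitrarily small areas. The proof encodes a tetrahedron in the holonomies around its faces, following Haggard, Han and Riello. In trace coordinates the existence problem becomes convex. This also shows that the tetrahedra with given face areas, when there are any, form an open disc. We complement the result with the solution of the same problem for convex spherical polytopes, in every dimension and for every number of facets.

## 1 Introduction

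In 1773, Joseph-Louis Lagrange found the largest Euclidean tetrahedron with four given face areas (see the account in [1]). Whether any tetrahedron has these areas is easy to decide: each must be smaller than the sum of the others. The same condition governs convex polytopes with more facets and in higher dimension [1, 2]. The reason is Hermann Minkowski's theorem [3], which trades a polytope for a closed polygon of area vectors. In curved space the area vectors lie in different tangent spaces, and this argument is lost.

The curved problem was taken up in 2014 by Abrosimov, Makai, Mednykh, Nikonorov and Rote [1]. Order the areas as $a_1\ge a_2\ge a_3\ge a_4>0$. For a tetrahedron in $\mathrm H^3$, where all areas are below $\pi$, they proved the necessary conditions

$$a_1<a_2+a_3+a_4,\qquad \pi-a_4<(\pi-a_1)+(\pi-a_2)+(\pi-a_3).\tag{1}$$

They also proved that a tetrahedron exists, in $\mathrm H^3$ and in $\mathrm S^3$, when $a_1<\pi/2$, the first condition in (1) holds, and

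$$a_1\ge a_2+a_3\qquad\text{or}\qquad \tan\frac{a_4}2>\frac{1-\cos a_1}{2\sqrt{\cos a_1}} .$$

They noted that the realizable quadruples form a semialgebraic set in the variables $\tan(a_\ell/2)$, but did not determine it. For simplices in $\mathrm H^n$ and $\mathrm S^n$ in general, they recorded that they knew no way of deciding existence. To our knowledge these remain the best results.

In this paper we solve the problem in $\mathrm H^3$. With $t_i=\tan(a_i/2)$ and $y_+=\max(y,0)$, a tetrahedron exists if and only if $a_1<\pi$ and

$$\frac{2\cos\frac{a_4}2}{\cos\frac{a_1}2\cos\frac{a_2}2\cos\frac{a_3}2}+(t_1-t_2-t_3)_+^2\;<\;2+t_1^2+t_2^2+t_3^2 .\tag{$\star$}$$

In particular, the conditions (1) are not sufficient. We also solve the problem for non-degenerate convex polytopes in $\mathrm S^n$, for all $n$.

The key idea is due to Hal Haggard, Muxin Han and Aldo Riello [4]. They replace the area vector of a face by the Levi-Civita holonomy around it, and Minkowski's vanishing sum by a product equal to the identity. Prescribing the areas then means prescribing four conjugacy classes. Their theorem does not itself answer our question. The tetrahedron it returns may be spherical, or may extend over both sheets of the hyperboloid with faces of infinite area. We have to find out when an ordinary compact hyperbolic tetrahedron is among the solutions.

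Several other works are close to ours. Hongguang Liu and Qiaoyin Pan [5] recognize finite de Sitter and anti-de Sitter tetrahedra by polynomial inequalities in trace coordinates. Their test applies to one point of the character variety at a time, and leaves aside when the resulting locus is non-empty or connected. The cubic surface used below is the classical one of Fricke, whose topology was described by Benedetto and Goldman [6]. A law of cosines for the half-areas of a curved tetrahedron, equivalent to Eq. (6) below, appears in B. D. S. McConnell's unpublished notes on "hedronometry". For the Euclidean version of that subject see [7].

There are two parts. The first treats hyperbolic tetrahedra. We derive the closure relation (Section 2) and read off the obstruction (Section 3). We then identify the compact tetrahedra among its solutions (Section 4), show that they are governed by a convex set (Section 5), and state and prove the existence theorem (Section 6). The second part concerns spherical polytopes (Section 7) and spherical cone metrics (Section 8). Sections 9 and 10 contain a summary and the questions that remain.

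# Part I. Hyperbolic tetrahedra with prescribed face areas

## 2 General strategy and the closure relation

A tetrahedron is the convex hull of four non-coplanar points of $\mathrm H^3$, which has curvature $-1$. Its vertices are labelled $1,\dots,4$. The face opposite vertex $\ell$ has area $a_\ell\in(0,\pi)$, and we write

$$\alpha_\ell=a_\ell/2,\qquad c_\ell=\cos\alpha_\ell,\qquad s_\ell=\sin\alpha_\ell,\qquad t_\ell=\tan\alpha_\ell .$$

All of these are positive. The areas are not assumed to be ordered unless we say so. The indices $(i,j,k)$ always form a cyclic permutation of $(1,2,3)$.

Place vertex 4 at the centre of the Poincaré ball, and let $p_1,p_2,p_3$ be the other vertices. After a reflection, $\det(p_1,p_2,p_3)>0$. Labelled tetrahedra up to isometry are thus the positively oriented triples in the open unit ball, up to rotation.

We use two classical area formulas. The triangle with vertices $0,p,q$, and the triangle with side lengths $l_1,l_2,l_3$, have areas $a$ given respectively by

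$$\tan\frac a2=\frac{|p\times q|}{1-p\cdot q},\qquad\qquad \cos\frac a2=\frac{\sum_i\cosh^2(l_i/2)-1}{2\prod_i\cosh(l_i/2)} .\tag{2}$$

Regard vectors as imaginary quaternions, so that $pq=-p\cdot q+p\times q$. Define

$$Q_i=1+p_jp_k,\qquad w_i=\frac{p_j\times p_k}{1-p_j\cdot p_k}.\tag{3}$$

By (2) we have $|w_i|=t_i$, and therefore

$$H_i:=Q_i/|Q_i|=c_i(1+w_i)\in \mathrm{SU}(2).\tag{4}$$

This quaternion is the rotation by $a_i$ about the inward normal of face $i$. It is the face holonomy of [4], based at vertex 4. Note that $\det(w_1,w_2,w_3)$ is a positive multiple of $\det(p_1,p_2,p_3)^2$, and so is positive.

The closure relation of [4] says that the product of these three holonomies is the inverse of the fourth. We need it with the exact sign in $\mathrm{SU}(2)$, so we verify it directly.

**Lemma 1.** $\operatorname{Re}(H_1H_2H_3)=c_4$.

*Proof.* Put $u_i=|p_i|$ and $d_i=p_j\cdot p_k$. Since $p_i^2=-u_i^2$, expanding the product gives

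$$\operatorname{Re}(Q_1Q_2Q_3)=1-\sum_i(1-u_i^2)\,d_i-u_1^2u_2^2u_3^2 .\tag{5}$$

Let $l_i$ be the hyperbolic distance from $p_j$ to $p_k$. The distance formula of the ball gives

$$|Q_i|^2=1-2d_i+u_j^2u_k^2=(1-u_j^2)(1-u_k^2)\cosh^2(l_i/2).$$

Write $\Pi=\prod_i(1-u_i^2)$. Then $|Q_1||Q_2||Q_3|=\Pi\prod_i\cosh(l_i/2)$, and

$$\Pi\Big(\sum_i\cosh^2\frac{l_i}2-1\Big)=\sum_i(1-u_i^2)|Q_i|^2-\Pi=2\operatorname{Re}(Q_1Q_2Q_3).$$

The second formula in (2) finishes the proof. ∎

Inserting (4), the closure relation becomes

$$\frac{c_4}{c_1c_2c_3}=1-w_1\cdot w_2-w_2\cdot w_3-w_3\cdot w_1-\det(w_1,w_2,w_3).\tag{6}$$

The strategy is now to fix the areas, treat the $w_i$ as unknowns, and ask when (6) has a solution that comes from three points inside the ball.

## 3 A first look at the obstruction

Completing the square in (6) gives

$$2+t_1^2+t_2^2+t_3^2-\frac{2c_4}{c_1c_2c_3}=|w_1+w_2+w_3|^2+2\det(w_1,w_2,w_3).\tag{7}$$

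Suppose that $a_1\ge a_2\ge a_3\ge a_4$. The least possible length of a sum of three vectors of lengths $t_1,t_2,t_3$ is $(t_1-t_2-t_3)_+$, and the determinant in (7) is positive. Hence **$(\star)$ is necessary**. The inequality has two regimes.

If $t_1\ge t_2+t_3$, it reads

$$c_4<c_1c_2c_3(1+t_1t_2+t_1t_3-t_2t_3)=\cos(\alpha_2+\alpha_3-\alpha_1),$$

which is the linear condition

$$a_4>|a_2+a_3-a_1|.\tag{8}$$

If $t_1<t_2+t_3$, it reads

$$c_4<c_1c_2c_3\Big(1+\tfrac12(t_1^2+t_2^2+t_3^2)\Big).\tag{9}$$

By (2), this says that $a_4$ exceeds the area of the hyperbolic triangle with sides $2\operatorname{arsinh}t_i$. That triangle is the base of a tetrahedron with an ideal apex and lateral areas $a_1,a_2,a_3$, whose base vertices lie on one horosphere about the apex. For small $a_1,a_2,a_3$ in fixed ratios, its area is asymptotic to that of the Euclidean triangle with *side lengths* $a_1,a_2,a_3$. The obstruction is therefore present at every scale.

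As an example, take

$$(a_1,a_2,a_3,a_4)=(\pi/2,\ \pi/2,\ \pi/2,\ \pi/4).\tag{10}$$

Both conditions (1) hold. But (9) would require $\cos(\pi/8)<5/(4\sqrt2)$, and the two sides are $0.923\ldots$ and $0.883\ldots$. No hyperbolic tetrahedron has these areas.

## 4 Compact or not? The triple-product criterion

Fix $a=(a_1,\dots,a_4)\in(0,\pi)^4$. Let $\mathcal T(a)$ be the space of labelled tetrahedra with these face areas, up to isometry. As coordinates we use the half-traces

$$x_i=\operatorname{Re}(H_jH_k)=c_jc_k(1-w_j\cdot w_k).$$

For an arbitrary $x\in\mathbb R^3$, let $g=g(x)$ be the symmetric matrix with entries

$$g_{ii}=t_i^2,\qquad g_{jk}=1-\frac{x_i}{c_jc_k},$$

and let $C$ be its adjugate. For a tetrahedron, $g$ is the Gram matrix of the $w_i$. Introduce four affine functions of $x$:

$$\begin{aligned}\tau_4&=c_1x_1+c_2x_2+c_3x_3-2c_1c_2c_3-c_4,\\ \tau_i&=c_4x_i+c_kx_j+c_jx_k-2c_jc_kc_4-c_i .\end{aligned}\tag{11}$$

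Finally, set

$$\delta=\frac{\tau_4}{c_1c_2c_3}=1-g_{12}-g_{23}-g_{31}-\frac{c_4}{c_1c_2c_3},\qquad F=\delta^2-\det g,\qquad E_i=\delta+C_{jk}.\tag{12}$$

The closure relation (6) states that $\delta=\det(w_1,w_2,w_3)$. Thus tetrahedra lie on the cubic surface $F=0$, and $\tau_4$ is a positive multiple of the triple product of the normals at vertex 4. The other $\tau_i$ arise from $\tau_4$ by the double transpositions of the face labels. Together they play the role of the four triple products of [4]. Differentiating (12), we find

$$\frac{\partial F}{\partial x_i}=\frac{2E_i}{c_jc_k}.\tag{13}$$

**Lemma 2.** Wherever $F=0$,

$$E_jE_k-E_iC_{ii}=\frac{\delta\,\tau_i}{c_ic_j^2c_k^2}.\tag{14}$$

*Proof.* Take $i=1$. In $\tau_1$, express $x$ through $g$, eliminate $c_4$ with (12), and use $c_j^{-2}=1+g_{jj}$. This gives

$$\begin{aligned}\frac{\tau_1}{c_1c_2^2c_3^2}={}&-(1+g_{23})(1-g_{12}-g_{13}-g_{23}-\delta)+(1+g_{22})(1-g_{13})\\&+(1+g_{33})(1-g_{12})-(1+g_{22})(1+g_{33})\\ ={}&\ \delta(1+g_{23})+C_{12}+C_{13}-C_{11}.\end{aligned}$$

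The adjugate of $C$ is $(\det g)\,g$. Hence $C_{12}C_{13}-C_{11}C_{23}=\delta^2g_{23}$ when $F=0$, and

$$E_2E_3-E_1C_{11}=\delta^2+\delta(C_{12}+C_{13}-C_{11})+\delta^2g_{23}.$$

This is $\delta$ times the previous expression. ∎

Write $g\succ0$ for positive definiteness, and define

$$\mathcal S=\{x:\ g\succ0,\ F=0,\ \tau_1,\dots,\tau_4>0\},\qquad \mathcal R=\{x\in\mathcal S:\ E_1,E_2,E_3>0\}.$$

**Proposition 1.** The coordinates $x$ define a homeomorphism from $\mathcal T(a)$ onto $\mathcal R$.

*Proof.* For vectors $w_i$ with Gram matrix $g$ and determinant $\delta$, the vectors $w_j\times w_k$ have Gram matrix $C$, and $(w_k\times w_i)\times(w_i\times w_j)=\delta w_i$. So if $p_i=\lambda_i\,w_j\times w_k$ for some numbers $\lambda_i$, then

$$p_j\times p_k=\lambda_j\lambda_k\,\delta\,w_i,\qquad p_j\cdot p_k=\lambda_j\lambda_kC_{jk},\qquad |p_i|^2=\lambda_i^2C_{ii}.\tag{15}$$

Start from a tetrahedron. We know that $g\succ0$, $F=0$ and $\tau_4>0$. By (3), $p_i=\lambda_i\,w_j\times w_k$ with $\lambda_i>0$. Comparing (15) with (3) gives $\lambda_j\lambda_kE_i=1$. Hence all $E_i$ are positive, and

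$$p_i=\sqrt{\frac{E_i}{E_jE_k}}\;w_j\times w_k,\qquad 1-|p_i|^2=\frac{E_jE_k-E_iC_{ii}}{E_jE_k}.\tag{16}$$

Since $|p_i|<1$, Lemma 2 gives $\tau_i>0$. So $x\in\mathcal R$. Moreover, $x$ determines the $w_i$ up to rotation, and through (16) it determines the tetrahedron.

Conversely, let $x\in\mathcal R$. Choose a positively oriented triple $w_i$ with Gram matrix $g(x)$. Its determinant is $\delta$, because $F=0$ and $\delta>0$. Define the $p_i$ by (16). They are positively oriented, and by Lemma 2 they lie in the open unit ball. By (15),

$$p_j\times p_k=\frac{\delta}{E_i}\,w_i,\qquad 1-p_j\cdot p_k=\frac{\delta}{E_i},$$

so (3) returns the vectors we chose. The first three faces therefore have areas $a_1,a_2,a_3$. By (6) and (12), the fourth has area $a_4$. Both constructions are continuous. ∎

## 5 A convex set beneath the space of shapes

Proposition 1 still asks for a point on a cubic surface. We now replace the surface by the solid that it bounds. Let

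$$\mathcal B=\{x:\ g\succ0,\ F<0\},\qquad \mathcal K=\{x\in\mathcal B:\ \tau_1,\dots,\tau_4>0\}.$$

Both sets are open, and they are bounded because $|g_{jk}|<t_jt_k$.

**Proposition 2.** The set $\mathcal K$ is convex, and $\mathcal T(a)$ is homeomorphic to its projection along $e=(1,1,1)$. In particular, $\mathcal T(a)$ is empty if $\mathcal K$ is, and is an open disc otherwise.

*Proof.* For convexity we use the usual count of roots for the oval of a cubic. Let $x(r)$ be an affinely parametrized line with distinct points $x(0),x(1)\in\mathcal B$. The condition $g\succ0$ holds on a bounded interval $(r_-,r_+)\supset[0,1]$. At its ends $\det g=0$, so $F\ge0$ there. The polynomial $F(x(r))$ has degree at most three and is negative at $0$ and $1$. It therefore has a root in $[r_-,0)$ and a root in $(1,r_+]$. If it were non-negative somewhere in $(0,1)$, it would have two more roots, counted with multiplicity, which is impossible. So $\mathcal B$ is convex, and hence so is $\mathcal K$.

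Next we make two observations.

(a) Each $\tau_\ell$ is increasing in each coordinate $x_i$, by (11).

(b) If $x\in\mathcal S$ and all $E_i\ge0$, then $x\in\mathcal R$. Indeed, Lemma 2 gives $E_jE_k>E_iC_{ii}\ge0$. Consequently $\mathcal R$ is both open and closed in $\mathcal S$.

Let $\mathcal U$ be the set of upper endpoints of the intervals in which lines parallel to $e$ meet $\mathcal K$. It is the graph of a concave function over the open convex projection of $\mathcal K$. It is therefore homeomorphic to that projection, and connected. We show that $\mathcal U=\mathcal R$.

At a point of $\mathcal U$, all $\tau_\ell$ are positive by (a). Also $g$ is positive semidefinite and $F\le0$, so $\det g\ge\delta^2>0$ and $g\succ0$. The point is not in $\mathcal K$, so $F=0$. Thus $\mathcal U\subset\mathcal S$.

At a point $x\in\mathcal R$, Eq. (13) shows that $F$ has positive derivative along $e$. So $x-\varepsilon e\in\mathcal K$ for small $\varepsilon>0$, while $x\notin\mathcal K$. Thus $\mathcal R\subset\mathcal U$. By (b) and connectedness, $\mathcal R$ is either empty or all of $\mathcal U$.

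It remains to find a point of $\mathcal R$ when $\mathcal K$ contains a point $x^0$. Maximize $x_1+x_2+x_3$ over the compact set where $x_i\ge x_i^0$ for all $i$, $g$ is positive semidefinite, and $F\le0$. At a maximizer all $\tau_\ell$ are positive, and $g\succ0$ as before. If $F<0$, or if some $E_i<0$, we could increase a coordinate without leaving the set. So $F=0$ and all $E_i\ge0$, and (b) applies. ∎

## 6 Existence theorem for hyperbolic tetrahedra

**Theorem 1.** Let $\pi>a_1\ge a_2\ge a_3\ge a_4>0$. A compact tetrahedron in $\mathrm H^3$ with these face areas exists if and only if $(\star)$ holds. Explicitly, the condition is

- $a_4>|a_2+a_3-a_1|$, when $t_1\ge t_2+t_3$;
- $c_4<c_1c_2c_3\big(1+\tfrac12(t_1^2+t_2^2+t_3^2)\big)$, when $t_1<t_2+t_3$.

When it holds, the labelled tetrahedra with these face areas form, up to isometry, an open two-dimensional disc.

In particular, any two tetrahedra with the same face areas can be deformed into one another, up to isometry, while all four areas stay fixed.

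The proof divides according to the sign of $a_1+a_4-a_2-a_3$, and we prepare one lemma for each case. The first says that for one sign only a single triple product matters.

**Lemma 3.** Let the areas be ordered as in Theorem 1, with $a_1+a_4\le a_2+a_3$. If $g(x)\succ0$ and $\tau_4(x)>0$, then $\tau_i(x)>0$ for $i=1,2,3$.

*Proof.* Put $X_i=\cos(\alpha_j-\alpha_k)$ and $\sigma_i=\cos(\alpha_j+\alpha_k-\alpha_i)$. From $g_{jk}\ge-t_jt_k$ we get $x_i\le X_i$. The hypotheses give $c_1\le c_2\le c_3\le c_4$. They also give

$$0<\alpha_4\le\alpha_2+\alpha_3-\alpha_1\le\alpha_j+\alpha_k-\alpha_i<\pi,$$

so that $c_4\ge\sigma_i$ for each $i$. By (11),

$$c_i\tau_i-c_4\tau_4=c_4^2-c_i^2-(c_jc_4-c_ic_k)\,x_j-(c_kc_4-c_ic_j)\,x_k .\tag{17}$$

The product-to-sum formulas yield

$$c_jX_j+c_kX_k=\sigma_i+c_iX_i,\qquad c_kX_j+c_jX_k-c_i=\sigma_iX_i .$$

So at $x_j=X_j$ and $x_k=X_k$, the right side of (17) equals

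$$(c_4-\sigma_i)(c_4-c_iX_i)\ge0 .$$

Hence $\tau_i>0$ whenever the two bracketed coefficients in (17) are non-negative. This is always so for $i=1$. It is also so for $i=2,3$ if $c_1c_4\ge c_2c_3$.

Suppose instead that $c_1c_4<c_2c_3$. By (11),

$$c_1\tau_2-c_3\tau_4=(c_1c_4-c_2c_3)(x_2-2c_1c_3)+(c_1^2-c_3^2)\,x_3+c_3c_4-c_1c_2 .$$

The coefficients of $x_2$ and $x_3$ are non-positive, so this is at least its value at $x_2=X_2$, $x_3=X_3$. That value is affine in $c_4$, with slope

$$c_1X_2-2c_1^2c_3+c_3=s_1\sin(\alpha_1+\alpha_3)>0 .$$

It vanishes at $c_4=\sigma_1$, because substitution in (11) shows that $\tau_2$ and $\tau_4$ are then both zero at $x=(\cos(\alpha_2+\alpha_3),X_2,X_3)$. Therefore

$$c_1\tau_2-c_3\tau_4\ge s_1\sin(\alpha_1+\alpha_3)\,(c_4-\sigma_1)\ge0,$$

and $\tau_2>0$. The same computation with the indices 2 and 3 exchanged gives $\tau_3>0$. ∎

The second lemma constructs tetrahedra with three equal edges. In it, the face opposite the centre of the ball is the largest one, and we call its area $b$.

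**Lemma 4.** Let $\pi>a_1\ge a_2\ge a_3>0$, and suppose that

$$a_1+a_2-a_3<b<\min(\pi,\ a_1+a_2+a_3).$$

Then there is a tetrahedron with $|p_1|=|p_2|=|p_3|$ and face areas $a_1,a_2,a_3,b$.

*Proof.* Let $u$ be the common length of the $p_i$, and let $\gamma_i$ be the angle between $p_j$ and $p_k$. By (2), face $i$ has area $a_i$ exactly when $u^2\sin(\gamma_i+\alpha_i)=s_i$. We solve these three equations with $\gamma_1\in(0,\pi-a_1)$ as a parameter:

$$u^2=\frac{s_1}{\sin(\gamma_1+\alpha_1)}\in[s_1,1),\qquad \gamma_m=\pi-\alpha_m-\arcsin\frac{s_m}{u^2}\quad(m=2,3).$$

Since $\gamma_1\le\pi-\alpha_1-\arcsin(s_1/u^2)$, we have $0<\gamma_1\le\gamma_2\le\gamma_3<\pi$. Independent vectors with these angles therefore exist exactly when

$$h:=\gamma_1+\gamma_2-\gamma_3>0\qquad\text{and}\qquad\gamma_1+\gamma_2+\gamma_3<2\pi .$$

At both ends of the parameter interval, $u\to1$ and $\gamma_m\to\pi-a_m$ for $m=2,3$. So $h$ tends to $a_3-a_2\le0$ at the left end, and to $\pi-(a_1+a_2-a_3)>0$ at the right end. Let $(\gamma^-,\pi-a_1)$ be the maximal final interval on which $h>0$. As $\gamma_1$ decreases to $\gamma^-$, we have $h\to0$, so the angle sum tends to $2\lim\gamma_3<2\pi$. Let $\gamma^+$ be the first later parameter at which the angle sum is $2\pi$, or $\gamma^+=\pi-a_1$ if there is none.

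On $(\gamma^-,\gamma^+)$ we obtain a continuous family of tetrahedra with lateral areas $a_1,a_2,a_3$. Let $\beta$ be the area of the fourth face. We compute its two limits.

*Left end.* If $\gamma^->0$, the limit is flat, with $\gamma_3=\gamma_1+\gamma_2<\pi$. The points $p_1,p_3,p_2$ lie in this order on an arc shorter than a half circle about $0$. They form a convex quadrilateral with $0$, and its two triangulations give $\beta\to a_1+a_2-a_3$.

If $\gamma^-=0$, then $a_2=a_3$ and $p_2-p_3\to0$, while $\gamma_2=\gamma_3$ stays away from $0$. By (3), $w_2+w_3\to0$, so $H_2H_3\to1$. Lemma 1 gives $\beta\to a_1$, which again equals $a_1+a_2-a_3$.

*Right end.* If $\gamma^+<\pi-a_1$, the limit is flat with $0$ inside the triangle $p_1p_2p_3$, so $\beta\to a_1+a_2+a_3$. Otherwise $u\to1$ while the $\gamma_i$ stay away from $0$. Then (5) tends to zero while the $|Q_i|$ do not, so $\beta\to\pi$.

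In every case the left limit is below $b$ and the right limit is above it. Hence $\beta=b$ somewhere in the family. ∎

*Proof of Theorem 1.* Necessity and the two forms of $(\star)$ were established in Section 3. The statement about the disc follows from Proposition 2. It remains to construct a tetrahedron when $(\star)$ holds.

**Part one: $a_1+a_4\le a_2+a_3$.** Choose vectors $w_i$ of lengths $t_i$ whose sum has length $(t_1-t_2-t_3)_+$. Let $x'$ be the point at which $g(x')$ is their Gram matrix, which is positive semidefinite. By (12) and $(\star)$,

$$2\delta(x')=2+t_1^2+t_2^2+t_3^2-\frac{2c_4}{c_1c_2c_3}-(t_1-t_2-t_3)_+^2>0 .$$

Let $x''$ be the point at which $g$ is diagonal. There $g\succ0$, and $\delta=1-c_4/(c_1c_2c_3)<0$.

On the open segment from $x''$ to $x'$ we have $g\succ0$, and the affine function $\delta$ changes sign. Just past its zero, $0<\delta<\sqrt{\det g}$. Such a point lies in $\mathcal B$ and has $\tau_4>0$. By Lemma 3 it lies in $\mathcal K$, and Proposition 2 supplies the tetrahedron.

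**Part two: $a_1+a_4>a_2+a_3$.** We first check that $a_1<a_2+a_3+a_4$. If $t_1\ge t_2+t_3$, this follows from (8). If $t_1<t_2+t_3$, then even $a_1<a_2+a_3$, since otherwise $t_1\ge\tan(\alpha_2+\alpha_3)>t_2+t_3$. Consequently

$$a_2+a_3-a_4<a_1<\min(\pi,\ a_2+a_3+a_4).$$

Lemma 4 now applies, with lateral areas $a_2,a_3,a_4$ and $b=a_1$. ∎

# Part II. Spherical counterparts

## 7 Spherical polytopes in every dimension

In positive curvature there is no nonlinear obstruction, and the closure relation suggests why. Let $q_1,\dots,q_m\in\mathrm S^2$ be the vertices of a convex polygon, viewed as imaginary quaternions. The elements $H_i=q_i^{-1}q_{i+1}$ multiply to the identity, and their rotation angles are twice the side lengths. These angles are the face areas of the suspension of the polygon in $\mathrm S^3$.

Suspensions were used in [1, Proposition 5] to realize facet areas by degenerate complexes, whose facets are lunes. The step we add is that the degeneracy can be removed without changing the areas. Let $\omega$ be the volume of $\mathrm S^{n-1}$.

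**Theorem 2.** Let $n\ge2$ and $m\ge n+1$. Positive numbers $a_1,\dots,a_m$ are the facet volumes of an $n$-dimensional convex polytope in an open hemisphere of $\mathrm S^n$ if and only if

$$2\max_ra_r<a_1+\dots+a_m<\omega .\tag{18}$$

For $m=n+1$, this decides the existence of non-degenerate spherical simplices in every dimension.

*Proof.* The necessity of both strict inequalities is [1, Proposition 4].

For sufficiency, put $L^0=2\pi a/\omega\in\mathbb R^m$. Each of these lengths is smaller than the sum of the others, and their total is less than $2\pi$. By a classical fact, proved for instance in [8], such lengths are the sides of a convex polygon inscribed in a small circle of $\mathrm S^2$. This settles $n=2$, so let $n\ge3$.

Triangulate the polygon from one vertex, and vary the sides while keeping the lengths of the diagonals fixed. This gives a continuous family of strictly convex polygons with side lengths $L$, for $L$ in a small closed ball $D$ of radius $\rho$ about $L^0$. Let $\nu_r(L)\in\mathbb R^3$ be their inward unit normals, in cyclic order. No two are proportional, and $\nu_1,\nu_2,\nu_3$ are independent.

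Let $z_4,\dots,z_{n+1}$ be a basis of $\mathbb R^{n-2}$, and let the remaining $z_r$ be zero. For $\varepsilon\ge0$, define

$$N_r=(\nu_r(L),\ \varepsilon z_r)\in\mathbb R^{n+1},\qquad P(L,\varepsilon)=\{y\in\mathrm S^n:\ N_r\cdot y\ge0\ \text{for all } r\}.$$

This set has interior points, since an interior point of the polygon satisfies all the inequalities strictly. For $\varepsilon>0$ the $N_r$ span $\mathbb R^{n+1}$. Then $P$ is a polytope in the open hemisphere $\sum_rN_r\cdot y>0$.

Let $A_r(L,\varepsilon)$ be the $(n-1)$-volume of $P\cap N_r^\perp$. No two normals are proportional, so each of the other hyperplanes meets the great sphere in $N_r^\perp$ in a null set. By dominated convergence, $A_r$ is continuous, including at $\varepsilon=0$. There the cone over the facet is the product of $\mathbb R^{n-2}$ with a plane sector of angle $L_r$. Hence $A_r(L,0)=\omega L_r/2\pi$.

For a small fixed $\varepsilon>0$, we thus have $|2\pi A(L,\varepsilon)/\omega-L|\le\rho$ on $D$. The map

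$$L\mapsto L^0+L-2\pi A(L,\varepsilon)/\omega$$

sends $D$ to itself, and has a fixed point by Brouwer's theorem. At that point $A_r=a_r>0$ for every $r$. So $P$ has exactly $m$ facets, with the required volumes. ∎

## 8 Cone metrics on the sphere with four singular points

Theorem 1 can also be read as a statement about surfaces. Consider a metric of curvature 1 on the two-sphere with finitely many cone points. Craig Hodgson and Igor Rivin [9] proved that it is the Gauss image of a compact convex polyhedron in $\mathrm H^3$ exactly when all its cone angles exceed $2\pi$ and all its closed geodesics are longer than $2\pi$. The cone points correspond to the faces, and a face of area $a$ gives the cone angle $2\pi+a$. A compact convex polyhedron with four faces is a tetrahedron, so we obtain the following.

**Corollary.** Let $a_1\ge a_2\ge a_3\ge a_4>0$. The two-sphere carries a metric of curvature 1 with exactly four cone points, of angles $2\pi+a_\ell$, and with all closed geodesics longer than $2\pi$, if and only if $a_1<\pi$ and $(\star)$ holds.

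Without the condition on geodesics, the constraints are piecewise linear. Gabriele Mondello and Dmitri Panov [10] showed that, for positive $a_\ell$, a metric with these cone angles exists whenever $a/2\pi$ has $\ell^1$-distance greater than 1 from the integer vectors of odd sum. For the quadruple (10), this distance is $11/8$. So there are spherical metrics with cone angles $(5\pi/2,\,5\pi/2,\,5\pi/2,\,9\pi/4)$, and every one of them has a closed geodesic of length at most $2\pi$.

## 9 Summary

The face areas of compact hyperbolic tetrahedra are characterized by the inequality $(\star)$. Its necessity comes from completing a square in the closure relation of the face holonomies. Its sufficiency rests on the fact that the triple products are affine in the trace coordinates, so that compactness of the tetrahedron becomes a convex condition. The same convexity shows that each non-empty space of shapes is a disc. For convex polytopes in spheres of any dimension, the linear conditions (18) are the only ones.

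## 10 Outlook

We have not settled the problem for hyperbolic polyhedra with five or more faces, or for simplices in $\mathrm H^n$ with $n\ge4$. In the first case the closure relation survives, but the combinatorial type becomes an additional unknown. In the second, facet volumes are no longer rotation angles of holonomies, and another idea seems to be needed.

Two further questions may be accessible by the present method. One is the hyperbolic form of Lagrange's problem, namely to find the supremum of the volume on the disc $\mathcal T(a)$ and to decide when it is attained. The other is to determine for which conjugacy classes the Lorentzian reconstruction loci of [5] are non-empty.
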